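# Ball and Szarek by expanding a square

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Ball's theorem that central hyperplane sections of the unit cube have volume at most $\sqrt2$. To a section of volume $V$ we attach a sum $S$ of independent uniform random variables and show that
$$\tfrac13\le \mathbb E(|S|-1)^2\le 1-\tfrac13V^2 .$$
The lower bound comes from reducing $S$ modulo $2$. The proof uses no Fourier analysis, no majorisation or Schur-convexity, and no split into large and small coefficients. It also gives the equality cases. Expanding a similar square gives Szarek's inequality with its equality cases.

## 1. Introduction

Let $Q_n=[-\frac12,\frac12]^n$. Throughout, $(U_k)$, $(\varepsilon_k)$ and $(\xi_k)$ are sequences of independent random variables, uniform on $[-1,1]$, on $\{-1,1\}$ and on the unit sphere of $\mathbb R^3$, respectively. Call a unit vector *extremal* if it equals $(\frac1{\sqrt2},\frac1{\sqrt2},0,\dots,0)$ up to permutations and signs.

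**Theorem 1 (Ball [1]).** *For every unit vector $a\in\mathbb R^n$,*
$$\operatorname{vol}_{n-1}(Q_n\cap a^\perp)\le\sqrt2 .$$
*Equivalently, $\mathbb E\,|\sum_k a_k\xi_k|^{-1}\le\sqrt2$. Equality holds if and only if $a$ is extremal.*

**Theorem 2 (Szarek [9]).** *For every unit vector $a\in\mathbb R^n$,*
$$\mathbb E\Big|\sum_k a_k\varepsilon_k\Big|\ge\frac1{\sqrt2}.$$
*Equality holds if and only if $a$ is extremal.*

### Previous proofs

Ball treats the case $\max_k|a_k|\ge1/\sqrt2$ by projecting the section onto a facet. In the other case he uses Fourier inversion, Hölder's inequality and a delicate bound on $\int|\sin t/t|^p\,dt$. That bound was later reproved by Nazarov and Podkorytov [8] and by Melbourne and Roberto [6].

The simplest proofs of Theorem 1 known to us are due to Tang and Tkocz. They gave a probabilistic proof in October 2026 [10], and a geometric version with equality cases in December 2026 [11]. Both have three parts:

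1. The "bridge" inequality $\operatorname{vol}_{n-1}(Q_n\cap a^\perp)\le3\,\mathbb E|\sum a_kU_k|$.
2. The Schur-convexity of $\mathbb E|\sum a_kU_k|$ as a function of $(a_1^2,\dots,a_n^2)$. This goes back to Latała and Oleszkiewicz [5] and, in spherical form, to König and Kwapień [3].
3. Ball's two cases, the second now settled by the majorisation $(a_k^2)\prec(\frac12,\frac12,0,\dots,0)$.

Theorem 2 was reproved by Haagerup [2], by Tomaszewski [12], and by Latała and Oleszkiewicz [4], whose spectral-gap proof works in every normed space. The shortest scalar proof known to us is in [10, §§5.1–5.2]. It combines a bridge between the first and third moments with Hölder's inequality, and needs neither majorisation nor cases. Tang and Tkocz point out that for the cube this shortcut gives only the constant $3/2$.

### What is new

We give a shortcut for the cube that reaches $\sqrt2$. The new step is a direct proof, by reduction modulo $2$, of the inequality
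$$\mathbb E\Big(\Big|\sum_k b_kU_k\Big|-1\Big)^2\ge\frac13\qquad\text{whenever all } |b_k|\le1. \tag{$*$}$$
We apply it to the normal vector whose *length is the volume of the section*. The coordinates of this vector are automatically at most $1$ in absolute value. This removes parts 2 and 3 above.

The bridge is the inequality of Tang and Tkocz. We reprove it in a few lines from the same elementary lemma that gives $(*)$.

For Theorem 2 the gain is more modest. We shorten the argument of [10, §§5.1–5.2] to pure algebra and read off the equality cases.

The proofs below do not rely on any result from the cited papers.

## 2. Moving averages

Let $d(x)$ denote either $|x|$ (*the line*) or $\operatorname{dist}(x,2\mathbb Z)$ (*the circle*). Call a bounded function on $\mathbb R$ *peaked* if it is a nonincreasing function of $d(x)$. The following fact is classical; on the line it is a special case of Wintner's theorem [13].

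**Lemma.** *Let $b_1,\dots,b_m>0$, and on the circle assume also that all $b_j\le1$. If $\varphi$ is peaked, then so is $x\mapsto\mathbb E\,\varphi(x+\sum_j b_jU_j)$.*

*Proof.* By induction it suffices to treat one summand, that is, the function $\psi(x)=\frac1{2b}\int_{x-b}^{x+b}\varphi$. It is even and Lipschitz, and on the circle it is $2$-periodic. Almost everywhere,
$$2b\,\psi'(x)=\varphi(x+b)-\varphi(x-b).$$
So it suffices to check that $d(x-b)\le d(x+b)$, for $x\ge0$ on the line and for $0\le x\le1$ on the circle. On the line this reads $|x-b|\le x+b$. On the circle it reads $|x-b|\le\min\{x+b,\ (1-x)+(1-b)\}$. Both follow from the triangle inequality. ∎

## 3. Proof of Ball's inequality

Let $V=\operatorname{vol}_{n-1}(Q_n\cap a^\perp)$. Reflecting coordinates and deleting zero coordinates of $a$ do not change $V$, and $V=1$ if $a$ has only one nonzero coordinate. So assume that $n\ge2$ and all $a_k>0$. Put
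$$b=Va,\qquad S=\sum_k b_kU_k,\qquad Y_k=S-b_kU_k .$$
Then $\mathbb ES^2=\frac13\sum_k b_k^2=\frac13V^2$.

As in [1], project the section orthogonally onto $e_k^\perp$. This multiplies its volume by $a_k$, so the image has volume $b_k$. The image is the set of $(x_j)_{j\ne k}\in Q_{n-1}$ with $|\sum_{j\ne k}b_jx_j|\le b_k/2$. Hence
$$b_k=\mathbb P(|Y_k|\le b_k),\qquad\text{and in particular}\quad b_k\le1. \tag{1}$$

**Step 1: $\mathbb E|S|\ge\mathbb ES^2$.**

Fix $k$. The variable $Y_k$ has a density that is peaked on the line, by the Lemma applied to the density of one of its summands. So the odd function $G(t)=\mathbb E\operatorname{sgn}(Y_k+t)$, which equals $\mathbb P(|Y_k|\le t)$ for $t\ge0$, is concave on $[0,\infty)$.

We have $G(0)=0$ and, by (1), $G(b_k)=b_k$. Thus $G(t)\ge t$ on $[0,b_k]$, and so $tG(t)\ge t^2$ on $[-b_k,b_k]$. Conditioning on $U_k$,
$$\mathbb E\big[b_kU_k\operatorname{sgn}S\big]=\mathbb E\big[b_kU_k\,G(b_kU_k)\big]\ge\mathbb E(b_kU_k)^2 .$$
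Summing over $k$ gives $\mathbb E|S|\ge\mathbb ES^2$.

**Step 2: $\mathbb E(|S|-1)^2\ge\frac13$.**

Let $\varphi(x)=(1-\operatorname{dist}(x,2\mathbb Z))^2$. This is the squared distance from $x$ to the odd integers, so $\varphi(x)\le(|x|-1)^2$.

The function $\varphi$ is peaked on the circle, and all $b_k\le1$. By the Lemma, $\Phi(x)=\mathbb E\,\varphi(x+S)$ is largest at $x=0$. Also, $\Phi$ has the same mean over a period as $\varphi$. Therefore
$$\mathbb E(|S|-1)^2\ \ge\ \mathbb E\,\varphi(S)=\Phi(0)\ \ge\ \frac12\int_{-1}^1\Phi=\frac12\int_{-1}^1(1-|x|)^2\,dx=\frac13. \tag{2}$$

**Conclusion.** By the two steps,
$$\frac13\ \le\ \mathbb E(|S|-1)^2=1-2\,\mathbb E|S|+\mathbb ES^2\ \le\ 1-\mathbb ES^2=1-\frac{V^2}3 .$$
Hence $V\le\sqrt2$.

**Equality.** If $V=\sqrt2$, then equality holds throughout (2), so $(|S|-1)^2=\varphi(S)\le1$ almost surely. Thus $|S|\le2$ almost surely, which means
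$$\sum_k b_k\le2=\sum_k b_k^2 .$$
Since $0<b_k\le1$, this forces $b=(1,1)$. Conversely, for extremal $a$ the section is the product of a diagonal of the unit square and a unit cube, so it has volume $\sqrt2$. ∎

**The spherical form.** For completeness we recall the known reason (see [7, 10]) why the two forms of Theorem 1 agree. Let $Z=\sum a_k\xi_k$. By Archimedes' theorem, the first coordinate of $\xi_k$ is uniform on $[-1,1]$, so the first coordinate of $Z$ has the law of $\sum a_kU_k$. By rotation invariance it also has the law of $|Z|U$, where $U$ is uniform on $[-1,1]$ and independent of $Z$. Hence, for $\delta>0$,
$$\frac1\delta\operatorname{vol}_n\Big\{x\in Q_n:\ |\langle a,x\rangle|\le\frac\delta2\Big\}=\frac1\delta\,\mathbb P\big(|Z||U|\le\delta\big)=\mathbb E\min\Big\{\frac1\delta,\frac1{|Z|}\Big\}.$$
As $\delta\downarrow0$, the left side tends to $V$, and the right side increases to $\mathbb E|Z|^{-1}$.

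## 4. Proof of Szarek's inequality

We may assume that all $a_k>0$. Let $b$ be the positive multiple of $a$ for which $X=\sum b_k\varepsilon_k$ has $\mathbb E|X|=1$. We must show that $|b|^2=\mathbb EX^2\le2$.

For real $u\ge v$,
$$u|u|-v|v|\le(u-v)(|u|+|v|).$$
Indeed, the right side minus the left is $u|v|-v|u|$, which is $2|uv|$ if $u>0>v$ and $0$ otherwise.

Fix all signs except $\varepsilon_k$, and let $u\ge v$ be the two values of $X$, so that $u-v=2b_k$. Dividing the inequality by $2$ and averaging over the other signs gives
$$\mathbb E\big[\varepsilon_kX|X|\big]\le2b_k\,\mathbb E|X|=2b_k .$$
Multiplying by $b_k$ and summing over $k$, we get $\mathbb E|X|^3\le2|b|^2$. Therefore
$$0\ \le\ \mathbb E\big[|X|(|X|-2)^2\big]=\mathbb E|X|^3-4|b|^2+4\ \le\ 4-2|b|^2,$$
as required.

If $|b|^2=2$, then $|X|$ takes only the values $0$ and $2$, so $\sum b_k=2=\sum b_k^2$. Since $0<b_k=\mathbb E[\varepsilon_kX]\le\mathbb E|X|=1$, this again forces $b=(1,1)$. Conversely, $\mathbb E|\varepsilon_1+\varepsilon_2|=1$. ∎

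## 5. Comparison with the proofs of Tang and Tkocz

Step 1, divided by $V$, is their bridge $V\le3\,\mathbb E|\sum a_kU_k|$. Step 2 uses nothing about $b$ except $0<b_k\le1$, so it proves $(*)$. Expanded, $(*)$ reads
$$6\,\mathbb E\Big|\sum_k b_kU_k\Big|\le2+|b|^2\qquad\text{whenever all }|b_k|\le1 .$$
Its special case $|b|^2=2$ is exactly the estimate that [10] and [11] obtain from Schur-convexity in the small-coefficient case.

The Lemma is not an additional tool. Its version on the line, with the same proof, is already one of the steps of [11] (Claim 1 in the proof of Lemma 3). Using it a second time, on the circle, replaces the whole majorisation argument.

| Part of the proof of Theorem 1 | [10] | [11] | Here |
|---|---|---|---|
| Bridge | spherical averages in $\mathbb R^3$, Schur-convexity and a limit; or a replacement identity in $\mathbb R^3$ | divergence theorem and moments of inertia of the section | a concave function lies above its chord |
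| First-moment bound | Schur-convexity by $T$-transforms | Schur-convexity by a second inertia estimate and the Schur–Ostrowski criterion | a maximum is at least a mean |
| Split at $1/\sqrt2$ | yes | yes | no |
| Equality cases | deferred | separate strict-monotonicity argument | read off from (2) |

For Theorem 2, the bound $\mathbb E|X|^3\le2\,\mathbb E|X|\,\mathbb EX^2$ and the idea of finishing by Cauchy–Schwarz, here written as a square, are from [10]. The shorter proof of that bound given there uses an integration-by-parts identity of Barański, Murawski, Nayar and Oleszkiewicz with auxiliary uniform variables, followed by a convexity comparison. We keep its expansion of $\mathbb E[Xf(X)]$ one summand at a time, which is familiar from Stein's method and which we also use in Step 1. The two-point inequality of Section 4 replaces the rest.
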